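\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\nn}{\mathfrak{n}}

\title[Invariant characterizations of the atomic Hardy space]{Nonexistence of invariant characterizations of the atomic Hardy space on solvable groups of exponential growth}
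\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the atomic Hardy space $H^1$ on $ax+b$ groups and, more generally, on one-dimensional solvable extensions of stratified groups, which include the Damek--Ricci spaces. On $\R^2\rtimes\R$ this space is known not to be characterized by the heat or Poisson maximal function, nor by the Riesz transforms. We prove that, on all these groups, it is not characterized by any left-invariant sublinear operator. This excludes every invariant maximal function, square function and system of singular integrals, and it shows that $\BMO$ has no invariant Fefferman--Stein decomposition. No kernel estimates or $L^p$ bounds are assumed. We also prove that the vertical Riesz transform is unbounded on $H^1$, which answers a question of Sj\"ogren and Vallarino. Both proofs use atoms spread over long blocks of deep horocycles, together with logarithmic $\BMO$ test functions.
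\end{abstract}

\maketitle

\section{Introduction}

The Hardy space $H^1(\R^n)$ can be recognized without any reference to atoms. Indeed,
\begin{equation}\label{Eq-char}
 \|f\|_{H^1}\simeq\|f\|_{L^1}+\|Sf\|_{L^1},
\end{equation}
where $Sf$ may be a maximal function, a square function, or the sum of the moduli of the Riesz transforms $R_jf$; see \cite{FS72}. The last choice is dual to the Fefferman--Stein decomposition $\BMO=L^\infty+\sum_jR_jL^\infty$. Many other systems of singular integrals can replace the Riesz transforms \cite{U82}. Characterizations of all three kinds hold on stratified groups \cite{FoS82,CG84}, and a maximal characterization survives for nondoubling measures of polynomial growth \cite{T03}. This paper shows that, on $ax+b$ groups and their natural generalizations, \eqref{Eq-char} fails for every operator $S$ that respects the group structure.

Let $N$ be a stratified Lie group of homogeneous dimension $Q$, with dilations $D_u$ by the factor $\ee^u$. Let $G=N\rtimes\R$, with product and right Haar measure
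\[
 (z,u)(z',u')=(z\,D_uz',u+u'),\qquad \dd\rho(z,u)=\dd z\dd u .
\]
The choice $N=\R^n$ gives the $ax+b$ group $G_n$, and groups $N$ of Heisenberg type give the Damek--Ricci spaces. Lebesgue spaces on $G$ refer to $\rho$. The normalized left translations
\[
 \pi(g)f(x)=\ee^{-Qs}f(g^{-1}x),\qquad g=(z,s)\in G,
\]
are isometries of $L^1$.

These groups have exponential volume growth, so the theory of Coifman and Weiss \cite{CW77} is not available. Hebisch and Steger \cite{HS03} found a substitute on $G_n$, in which balls are replaced by suitable boxes. Vallarino \cite{V09} introduced the associated atomic Hardy space $H^1$ and proved duality and interpolation theorems for it. Related theories were developed for stratified $N$ by Martini, Ottazzi and Vallarino \cite{MOV18}, and for Damek--Ricci spaces by Bernardelli and Liu \cite{BL26}. Throughout, $H^1$ is the atomic space of a family of sets satisfying the two conditions of Section~\ref{Sec-hardy}. On $G_n$ this includes the Hebisch--Steger family.

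The lack of a maximal characterization of $H^1$ was already pointed out in \cite{V09}, and the obvious candidates have since been excluded one at a time. On $G_2$, Sj\"ogren and Vallarino proved that the spaces defined by the heat and Poisson maximal functions \cite{SV12} and by the Riesz transforms \cite[Theorem~1.3]{SV25} are strictly larger than $H^1$. Santagati \cite{S22} obtained the corresponding results on homogeneous trees. These proofs rest on explicit kernels. They leave open whether a better choice of $S$, such as a grand maximal function, an area integral or a larger system of singular integrals, could succeed. Our first result shows that none can.

Let $\DD$ be the space of bounded, compactly supported complex functions on $G$ with integral zero. By a \emph{sublinear operator} we mean a map $S$ into the measurable functions $G\to[0,\infty]$ such that $S(f+f')\le Sf+Sf'$ and $S(\lambda f)=|\lambda|Sf$ almost everywhere. An operator is \emph{left-invariant} if it commutes with every $\pi(g)$. Fix a nonnegative $\phi\in C_c^\infty(G)$ of integral one, supported in $B\times[-1,1]$, where $B$ is the unit ball of $N$, and set
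\[
 f_t=\pi(0,t)\phi-\phi\in\DD,\qquad t>0 .
\]
We put $\|f\|_{H^1}=+\infty$ if $f\notin H^1$.

\begin{theorem}\label{Thm-main}
Let $S$ be a left-invariant sublinear operator on $\DD$ such that $\|Sa\|_{L^1}$ is bounded uniformly over all atoms $a$. Then
\[
 \lim_{t\to\infty}\frac{\|Sf_t\|_{L^1}}{t}=0,\qquad\text{whereas}\qquad \inf_{t>0}\frac{\|f_t\|_{H^1}}{t}>0 .
\]
Consequently, no left-invariant sublinear operator satisfies \eqref{Eq-char} for all $f\in\DD$.
\end{theorem}

The operator $S$ need not have a kernel or be bounded on any $L^p$. It may be a sum or a supremum of infinitely many operators. Two consequences follow.

\begin{corollary}\label{Cor-main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $S$ be a left-invariant sublinear operator on $L^1$ such that $\|Sf\|_{L^1}\le\liminf_k\|Sf^{(k)}\|_{L^1}$ whenever $f^{(k)}\to f$ in $L^1$. Then
\[
 H^1\ne\{f\in L^1:Sf\in L^1\}.
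\]
\item Let $T_1,\dots,T_k:\DD\to L^1$ be left-invariant linear operators that are uniformly bounded on atoms. Then the function $\sigma_0\in\BMO$ defined in \eqref{Def-sigma} is not of the form $b_0+\sum_jT_j^*b_j$ with $b_0,\dots,b_k\in L^\infty$, as a functional on $\DD$.
\end{enumerate}
\end{corollary}

By Fatou's lemma, the hypothesis in (i) holds for the usual maximal and square functions. It also holds for the $\ell^r$ norm, $1\le r\le\infty$, of any countable family of left-invariant linear operators of weak type $(1,1)$. On $G_n$, the function in (ii) is $\frac12\log(\ee^{2u}+|z|^2)$.

Our argument shares some features with the recent proof by Liu \cite[Theorem~1.1]{L26} that the vertical Riesz transform on a homogeneous tree does not preserve the atomic Hardy space. She uses atoms spread over a long block of layers far below a fixed vertex, and tests their images against a logarithmic $\BMO$ function attached to the ancestor ray. We use similar atoms with an arbitrary horizontal profile and let their depth tend to infinity. In the limit, any operator $S$ as above produces a vector-valued function $\Lambda$ on $N$, and the bound on atoms becomes an $L^1$ bound for the wavelet transform with kernel $\Lambda$. A Riesz product shows that this forces $\Lambda=0$, and the vanishing of $\Lambda$ gives $\|Sf_t\|_{L^1}=o(t)$. The functions $f_t$, and the logarithm that detects their Hardy norm, are variants of those used in \cite{SV12}.

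We next turn to boundedness on $H^1$ itself. Let $X_0=\partial_u$, and let $X_1,\dots,X_d$ be left-invariant vector fields on $G$ given by elements that generate the Lie algebra of $N$. Set
\[
 \LL=-\sum_{j=0}^dX_j^2,\qquad \RR_j=X_j\LL^{-1/2}.
\]
Up to normalization, this covers the distinguished Laplacians on $ax+b$ groups and Damek--Ricci spaces. For these Laplacians the $\RR_j$ are of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$; see \cite{HS03,M23,LM26}. Bounds from $H^1$ to $L^1$ are proved in \cite{SV08,BL26}. On $G_2$, Sj\"ogren and Vallarino \cite[Theorem~1.4]{SV25} showed that $\RR_1$ and $\RR_2$ are bounded on $H^1$, and stated the boundedness of $\RR_0$ as an open problem. The problem is recalled in \cite{L26}, where only trees are treated. Our second result solves it, for every $G$ and every $\LL$ as above.

\begin{theorem}\label{Thm-ver}
There are atoms $a_h\in C_c^\infty(G)$, indexed by an unbounded set of numbers $h>1$, and a constant $c>0$ such that
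\[
 \|\RR_0a_h\|_{H^1}\ge c\log h .
\]
In particular, $\RR_0$ is not bounded on $H^1$.
\end{theorem}

Here the test function is the continuous counterpart of the one in \cite{L26}. The computation there uses the exact kernel of $\LL^{-1/2}$, for which no formula is available in our generality. We instead take atoms of the form $\LL v$ with $v\ge0$. The pairing then becomes an integral of the heat semigroup with an integrand of one sign, which we bound from below by convexity. Table~\ref{Tab} gives the resulting picture on $G_2$. In particular, $\sum_jc_j\RR_j$ is bounded on $H^1(G_2)$ if and only if $c_0=0$.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{lccc}
\hline
Operator & $L^1\to L^{1,\infty}$ & $H^1\to L^1$ & $H^1\to H^1$\\
\hline
$\RR_0$ & Yes, \cite{HS03} & Yes, \cite{SV08} & No, Theorem~\ref{Thm-ver}\\
$\RR_1,\RR_2$ & Yes, \cite{HS03} & Yes, \cite{SV08} & Yes, \cite{SV25}\\
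\hline
\end{tabular}
\caption{The first-order Riesz transforms on $G_2$.}\label{Tab}
\end{table}

Section~\ref{Sec-pre} fixes the setting and constructs the test functions. Theorem~\ref{Thm-main} and Corollary~\ref{Cor-main} are proved in Section~\ref{Sec-char}, and Theorem~\ref{Thm-ver} in Section~\ref{Sec-ver}.

\section{Preliminaries}\label{Sec-pre}

\subsection{Geometry and the right Haar measure}
We identify $N$ with its Lie algebra $\nn=\nn_1\oplus\dots\oplus\nn_m$, so that the identity is $0$, $z^{-1}=-z$, and $D_u$ is multiplication by $\ee^{ku}$ on $\nn_k$. Fix Euclidean norms on the layers, let $M=m!$, and put
\[
 |z|=\Bigl(\sum_{k=1}^m\|z_k\|^{2M/k}\Bigr)^{1/2M},\qquad B_r=\{z:|z|\le r\},\qquad B=B_1 .
\]
Then $|z|^{2M}$ is a polynomial, $|D_uz|=\ee^u|z|$, and $|zz'|\le K(|z|+|z'|)$ for some $K\ge1$. The Lebesgue measure $\dd z$ is bi-invariant on $N$, and $B_r$ has measure proportional to $r^Q$; see \cite[Chapter~1]{FoS82}.

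We write $\langle f,b\rangle=\int fb\dd\rho$. Since $\rho(gE)=\ee^{Qs}\rho(E)$ for $g=(z,s)$, we have
\begin{equation}\label{Eq-pi}
 \langle\pi(g)f,b\rangle=\int_Gf(x)\,b(gx)\dd\rho(x).
\end{equation}

\subsection{Atomic Hardy and BMO spaces}\label{Sec-hardy}
Fix a family $\FF$ of Borel subsets of $G$ of positive measure. We assume that there are $\kappa,\beta>1$ and an unbounded set $\II\subseteq[1,\infty)$ with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item Every $R\in\FF$ has a left translate $R'$ such that either $R'\subseteq B\times[-\kappa,0]$, or else $R'\subseteq B\times[-\kappa h,-h]$ and $\rho(R')\ge h/\kappa$ for some $h\ge1$.
\item For every $h\in\II$, the set $R_h=B\times[-\beta h,-h]$ is contained in a member of $\FF$ of measure at most $\kappa h$.
\end{enumerate}

On $G_n$, the Hebisch--Steger sets, as defined in \cite{SV12,SV25}, are the products of a cube of side $L$ with an interval $[u_0-r,u_0+r]$, where
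\[
 \ee^2r\le L\ee^{-u_0}<\ee^8r\quad\text{if }r<1,\qquad \ee^{2r}\le L\ee^{-u_0}<\ee^{8r}\quad\text{if }r\ge1 .
\]
Those with $r<1$ satisfy the first alternative in (A1). For $r\ge1$, a left translation takes the cube to the cube of side $n^{-1/2}$ centred at $0$, and the interval into $[-9r-\log\sqrt n,-r]$. This gives the second alternative with $h=r$. Condition (A2) holds with $\beta=2$ and $\II=[2,\infty)$, since $[-1,1]^n\times[-2h,-h]$ belongs to the family.

For general $N$ one can use translates of $B_L$ in place of cubes. Nothing is required of the shape of small sets, so they may be Riemannian or sub-Riemannian. Nor do we require $\FF$ to be left-invariant. If only dyadic cubes are allowed, then (A2) holds after a left translation of the whole family, which does not affect our results.

An \emph{atom} is a function $a$ supported in some $R\in\FF$, with $\|a\|_\infty\le1/\rho(R)$ and $\int a\dd\rho=0$. The Banach space $H^1\subseteq L^1$ consists of the sums $f=\sum_j\lambda_ja_j$ with atoms $a_j$ and $\sum_j|\lambda_j|<\infty$, normed by the infimum of $\sum_j|\lambda_j|$. The space $\BMO$ is defined by the seminorm
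\[
 \|b\|_{\BMO}=\sup_{R\in\FF}\frac1{\rho(R)}\int_R|b-b_R|\dd\rho ,
\]
where $b_R$ is the mean of $b$ on $R$. Replacing $b_R$ by any other constant reduces the mean oscillation by a factor of at most $2$. Hence
\begin{equation}\label{Eq-lip}
 \|\Theta\circ b\|_{\BMO}\le2\operatorname{Lip}(\Theta)\,\|b\|_{\BMO}
\end{equation}
for real $b$ and Lipschitz $\Theta$. Testing on atoms gives
\begin{equation}\label{Eq-pair}
 |\langle f,b\rangle|\le\|f\|_{H^1}\|b\|_{\BMO},\qquad f\in H^1,\ b\in L^\infty .
\end{equation}

\subsection{The Laplacian and its heat semigroup}
For $1\le j\le d$ we have
\begin{equation}\label{Eq-fields}
 X_j=\sum_{k=1}^m\ee^{ku}Y_{j,k},
\end{equation}
where $Y_{j,k}$ is a left-invariant vector field on $N$ belonging to $\nn_k$. We write $|\nabla F|^2=\sum_{j=0}^d|X_jF|^2$. The operator $\LL$ is essentially self-adjoint on $C_c^\infty(G)$, and $\|\LL^{1/2}w\|_{L^2}=\||\nabla w|\|_{L^2}$ on the domain of $\LL^{1/2}$. In particular $\LL$ is injective, and $\RR_0$ is the contraction of $L^2$ determined by $\RR_0\LL^{1/2}w=X_0w$.

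The operators $P_t=\ee^{-t\LL}$ form the symmetric Markov semigroup of a left-invariant diffusion with infinite lifetime; see \cite{H56,VSC92}. We use two standard facts. Let $0\le v\in C_c^\infty(G)$. First, Dynkin's formula
\begin{equation}\label{Eq-dynkin}
 \langle P_Tv-v,F\rangle=-\int_0^T\langle P_tv,\LL F\rangle\dd t
\end{equation}
holds for smooth $F$ with $F$ and $\LL F$ bounded. Second, $\LL$ acts as $-\partial_u^2$ on functions of $u$, so the coordinate $u$ of the diffusion is a Brownian motion. Thus, if $F\ge0$ depends only on $u$ and $Z$ is a standard normal variable, then
\begin{equation}\label{Eq-gauss}
 \langle P_tv,F\rangle=\int_Gv(z,u)\,\EE F(u+\sqrt{2t}\,Z)\dd\rho(z,u).
\end{equation}

\subsection{Logarithmic BMO functions}
For $\epsilon\in\{0,1\}$, define the smooth functions
\begin{equation}\label{Def-sigma}
 \sigma_\epsilon(z,u)=\frac1{2M}\log\bigl(\epsilon+\ee^{2Mu}+|z|^{2M}\bigr),\qquad \tau(z,u)=\sigma_1(z,u)-u .
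\end{equation}
Note that $\sigma_1\ge\max\{u,0\}$ and $\tau\ge\max\{-u,0\}$. On $G_n$, the function $\tau$ is within a bounded error of the distance from the ray $\{(0,u):u\ge0\}$. So $\log(1+\tau)$ corresponds to the test function of \cite{L26}.

\begin{lemma}\label{Lem-bmo}
The functions $\sigma_0$, $\sigma_1$ and $\log(1+\tau)$ belong to $\BMO$.
\end{lemma}

\begin{proof}
Let $R=gR'\in\FF$ with $R'$ as in (A1), and write $g=(D_sy_0,s)$. The mean of a function $b$ on $R$ is the mean of $x\mapsto b(gx)$ on $R'$. For $x=(y,u)\in R'$ we have $gx=(D_s(y_0y),s+u)$, and hence
\[
 \exp\sigma_\epsilon(gx)\simeq\epsilon+\ee^s\bigl(\ee^u+|y_0y|\bigr).
\]
Since $|y|\le1$ and $u\le0$,
\[
 (1+|y_0|)\min\{1,\ee^u+|y_0y|\}\lesssim\ee^u+|y_0y|\lesssim1+|y_0| .
\]
Indeed, the first inequality is clear if $|y_0|\le2K$, and otherwise $|y_0y|\ge|y_0|/2K$. With $c_\epsilon=\log(\epsilon+\ee^s(1+|y_0|))$, it follows that
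\begin{equation}\label{Eq-theta}
 |\sigma_\epsilon(gx)-c_\epsilon|\le C+\theta(x),\qquad\theta(y,u)=\log_+\frac1{\ee^u+|y_0y|}.
\end{equation}
In the first case of (A1) we have $\theta\le\kappa$ on $R'$. In the second,
\[
 \int_{R'}\theta\dd\rho\le\kappa h\int_N\log_+\frac1{|y|}\dd y\lesssim\rho(R').
\]
This proves that $\sigma_\epsilon\in\BMO$.

Now put $A=c_1-s\ge0$. By \eqref{Eq-theta}, the nonnegative numbers $\tau(gx)$ and $A-u$ differ by at most $C+\theta(x)$. The same is therefore true of $\log(1+\tau(gx))$ and $\log(1+A-u)$. In both cases of (A1), the latter function varies by at most $\log(1+\kappa)$ on $R'$. Hence $\log(1+\tau)\in\BMO$.
\end{proof}

\begin{lemma}\label{Lem-tau}
We have $X_0\tau=\ee^{-2M\tau}-1$, $|\nabla\tau|\lesssim1$ and $|\LL\tau|\lesssim\ee^{-\tau}$.
\end{lemma}

\begin{proof}
Let $\Pi=1+\ee^{2Mu}+|z|^{2M}$, so that $\ee^{-\tau}=\ee^u\Pi^{-1/2M}\le1$. The formula for $X_0\tau$ is immediate, and it gives $|X_0^2\tau|\le2M\ee^{-2M\tau}$. The polynomials $Y_{j,k}|z|^{2M}$ and $Y_{j,k}Y_{j,l}|z|^{2M}$ are homogeneous of degrees $2M-k$ and $2M-k-l\ge0$. Thus \eqref{Eq-fields} yields
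\[
 \frac{|X_j\Pi|+|X_j^2\Pi|}{\Pi}\lesssim\sum_{k=1}^{2m}\ee^{ku}\Pi^{-k/2M}\lesssim\ee^{-\tau},\qquad1\le j\le d .
\]
Therefore $|X_j\tau|+|X_j^2\tau|\lesssim\ee^{-\tau}$ for these $j$.
\end{proof}

\section{Nonexistence of invariant characterizations of \texorpdfstring{$H^1$}{H1}}\label{Sec-char}

In this section we prove Theorem~\ref{Thm-main} and Corollary~\ref{Cor-main}. We begin with a lemma on $N$. It is a form of the classical fact that $H^1(\R^n)$ does not embed in the Besov space $\dot B^0_{1,1}(\R^n)$, and its proof uses bounded complex Riesz products of the type going back to Salem and Zygmund \cite{SZ47}.

\begin{lemma}\label{Lem-riesz}
Let $E$ be a complex Banach space, $\Lambda\in L^1(N;E)$ and $r_0>0$. For bounded $f$ on $N$, set
\begin{equation}\label{Def-A}
 \AAA f(z,s)=\int_Nf(y)\,\Lambda(z\,D_sy)\dd y .
\end{equation}
Suppose that
\begin{equation}\label{Eq-besov}
 \int_G\|\AAA f\|_E\dd\rho\le C_0\|f\|_\infty
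\end{equation}
for every bounded $f$ supported in $B_{r_0}$ with integral zero. Then $\Lambda=0$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda\ne0$. Being integrable, $\Lambda$ is not constant. So there is a real $\eta\in C_c(N)$ with $|\eta|\le1$, $\int\eta=0$ and $\int\eta\Lambda\ne0$. Let $\eta$ be supported in $B_r$, with $r\ge1$. The function $\AAA\eta$ is continuous and does not vanish at $(0,0)$. Hence
\[
 \delta=\int_U\|\AAA\eta\|_E\dd\rho>0,\qquad U=B\times[0,1).
\]

By a maximal packing argument, there are $j_0$ and $c_1>0$ with the following property. For each integer $j\ge j_0$ there are points $y_{j,k}$, $1\le k\le n_j$, with $n_j\ge c_1\ee^{Qj}$, such that the sets $y_{j,k}B_{r\ee^{-j}}$ are contained in $B_{r_0}$ and are pairwise disjoint in $k$. Put
\[
 \eta_{j,k}(y)=\eta\bigl(D_j(y_{j,k}^{-1}y)\bigr),\qquad g_{j,k}=(y_{j,k},-j),\qquad U_{j,k}=Ug_{j,k}^{-1}.
\]
A change of variables gives $\AAA\eta_{j,k}(g)=\ee^{-Qj}\AAA\eta(gg_{j,k})$. By the right invariance of $\rho$,
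\begin{equation}\label{Eq-piece}
 \int_{U_{j,k}}\|\AAA\eta_{j,k}\|_E\dd\rho=\ee^{-Qj}\delta .
\end{equation}
The sets $U_{j,k}$ are pairwise disjoint. Indeed, $(z,s)\in U_{j,k}$ means that $j\le s<j+1$ and $zD_sy_{j,k}\in B$. The first condition determines $j$. The second gives $D_{-s}z^{-1}\in y_{j,k}B_{\ee^{-s}}\subseteq y_{j,k}B_{r\ee^{-j}}$, which determines $k$.

Let $n\ge1$, let $\varepsilon_{j,k}$ be independent symmetric random signs, and define
\[
 F=\prod_{j=j_0}^{j_0+n-1}\Bigl(1+\frac{\ii}{\sqrt n}\sum_{k=1}^{n_j}\varepsilon_{j,k}\eta_{j,k}\Bigr),\qquad f=(F-F_{B_{r_0}})\mathbf 1_{B_{r_0}},
\]
where $F_{B_{r_0}}$ is the mean of $F$ on $B_{r_0}$. Each inner sum is real and has modulus at most $1$. Thus $|F|\le(1+1/n)^{n/2}\le2$ and $\|f\|_\infty\le4$.

By independence, $\EE[\varepsilon_{j,k}F]=\ii n^{-1/2}\eta_{j,k}$ for $j_0\le j<j_0+n$. This function is supported in $B_{r_0}$ and has mean zero, so it also equals $\EE[\varepsilon_{j,k}f]$. Since $\AAA$ is linear,
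\[
 n^{-1/2}\|\AAA\eta_{j,k}(g)\|_E\le\EE\|\AAA f(g)\|_E,\qquad g\in G .
\]
We integrate this over $U_{j,k}$ and sum over $j$ and $k$. By \eqref{Eq-piece} and \eqref{Eq-besov},
\[
 c_1\delta\sqrt n\le n^{-1/2}\sum_{j=j_0}^{j_0+n-1}n_j\ee^{-Qj}\delta\le\EE\int_G\|\AAA f\|_E\dd\rho\le4C_0 .
\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-main}]
\textbf{Step 1: the Hardy norm of $f_t$.} We have $\sigma_0((0,t)x)=\sigma_0(x)+t$. Hence, by \eqref{Eq-pi},
\begin{equation}\label{Eq-t}
 \langle f_t,\sigma_0\rangle=t .
\end{equation}
On the support of $f_t$, the function $\sigma_0$ agrees with one of its bounded truncations. So \eqref{Eq-lip}, \eqref{Eq-pair} and Lemma~\ref{Lem-bmo} give $\|f_t\|_{H^1}\gtrsim t$.

\textbf{Step 2: linearization of $S$.} By (A2) and the hypothesis on atoms,
\begin{equation}\label{Eq-deep}
 \|Sf\|_{L^1}\lesssim h\|f\|_\infty,\qquad f\in\DD,\ \operatorname{supp}f\subseteq R_h,\ h\in\II .
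\end{equation}
Any compact set $\Omega\subseteq G$ is contained in $(0,(\beta+1)h/2)R_h$ for large $h\in\II$. Since $S$ is left-invariant, it follows that
\begin{equation}\label{Eq-local}
 \|Sf\|_{L^1}\le C_\Omega\|f\|_\infty,\qquad f\in\DD,\ \operatorname{supp}f\subseteq\Omega .
\end{equation}

The formula $p(f)=\langle Sf,\phi\rangle$ defines a seminorm on $\DD$, with $p(f)\le\|\phi\|_\infty\|Sf\|_{L^1}$. Let $E$ be the completion of $\DD/\ker p$, and let $[f]\in E$ be the class of $f$. By left invariance and \eqref{Eq-pi},
\[
 \|[\pi(g)f]\|_E=\int_GSf(x)\,\phi(gx)\dd\rho(x).
\]
We integrate in $g$, using the right invariance of $\rho$, and obtain
\begin{equation}\label{Eq-coorbit}
 \|Sf\|_{L^1}=\int_G\|[\pi(g)f]\|_E\dd\rho(g),\qquad f\in\DD .
\end{equation}
Norms of this form are familiar from coorbit theory \cite{FG89}.

Define $V:G\to E$ by $V(g)=[\pi(g)\phi-\phi]$. By \eqref{Eq-local}, the linear map $f\mapsto[f]$ is continuous for the supremum norm on functions with support in a fixed compact set. In particular $V$ is continuous. Let $\dot\phi\in\DD\cap C_c^\infty(G)$ be the derivative of $\pi(0,t)\phi$ at $t=0$. Since $(z,s+t)=(z,s)(0,t)$, the derivative
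\[
 W(z,s)=\partial_sV(z,s)=[\pi(z,s)\dot\phi]
\]
exists and is continuous. Applying \eqref{Eq-coorbit} to $\dot\phi$ and to $f_t$, we see that $W\in L^1(G;E)$ and
\begin{equation}\label{Eq-Sft}
 \|Sf_t\|_{L^1}=\int_N\int_\R\Bigl\|\int_s^{s+t}W(z,r)\dd r\Bigr\|_E\dd s\dd z .
\end{equation}

\textbf{Step 3: boundary values.} For almost every $z$, the function $W(z,\cdot)$ is integrable, so $V(z,s)$ has limits as $s\to\pm\infty$. Their difference
\[
 \Lambda(z)=\int_\R W(z,r)\dd r
\]
belongs to $L^1(N;E)$.

The limit at $+\infty$ does not depend on $z$. Indeed, $(z,s)=(0,s)(D_{-s}z,0)$, and therefore
\[
 \|V(z,s)-V(0,s)\|_E\le\|\phi\|_\infty\bigl\|S\bigl(\pi(D_{-s}z,0)\phi-\phi\bigr)\bigr\|_{L^1}.
\]
By \eqref{Eq-local}, the right-hand side tends to $0$ as $s\to+\infty$. Calling the common limit $V_\infty$, we have, for almost every $z$ and all $s$,
\begin{equation}\label{Eq-V}
 V(z,s)=V_\infty-\Lambda(z)+\int_{-\infty}^sW(z,r)\dd r .
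\end{equation}

\textbf{Step 4: testing on deep atoms.} We show that $\Lambda$ satisfies \eqref{Eq-besov} with $r_0=1/2K$. Let $f$ be a bounded function on $N$, supported in $B_{r_0}$, with integral zero. For large $h\in\II$, put $J_h=[-\beta h+1,-h-1]$ and
\[
 F_h=\frac1{|J_h|}\int_{J_h}\int_Nf(y)\,\pi(y,u)\phi\dd y\dd u .
\]
This function has integral zero. The support of $\pi(y,u)\phi$ lies in $yB_{\ee^u}\times[u-1,u+1]$, so $F_h$ is supported in $R_h$ once $\ee^{-h}\le r_0$. Moreover, for every $(y',u')\in G$,
\[
 \int_\R\int_N\pi(y,u)\phi(y',u')\dd y\dd u=\int_\R\int_N\ee^{-Qu}\phi\bigl(D_{-u}(y^{-1}y'),u'-u\bigr)\dd y\dd u=1 .
\]
Hence $\|F_h\|_\infty\le\|f\|_\infty/|J_h|$, and \eqref{Eq-deep} gives
\begin{equation}\label{Eq-SFh}
 \|SF_h\|_{L^1}\le C_0\|f\|_\infty,
\end{equation}
with $C_0$ independent of $f$ and $h$.

Since $\int f=0$, we may subtract $\phi$ inside the integral that defines $\pi(z,s)F_h$. By the continuity noted in Step 2, the map $[\,\cdot\,]$ commutes with this integral, so
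\[
 [\pi(z,s)F_h]=\frac1{|J_h|}\int_{J_h}\int_Nf(y)\,V(zD_sy,s+u)\dd y\dd u .
\]
We insert \eqref{Eq-V}. The constant $V_\infty$ contributes nothing, and the term with $\Lambda$ gives $-\AAA f(z,s)$, with $\AAA$ as in \eqref{Def-A}. Thus, for every $s$,
\[
 \int_N\bigl\|[\pi(z,s)F_h]+\AAA f(z,s)\bigr\|_E\dd z\le\|f\|_{L^1(N)}\int_N\int_{-\infty}^{s-h}\|W(z,r)\|_E\dd r\dd z .
\]
As $h\to\infty$, the right-hand side tends to $0$ uniformly for $s$ in any bounded interval $[-A,A]$. Combining this with \eqref{Eq-coorbit} and \eqref{Eq-SFh}, we get
\[
 \int_{-A}^A\int_N\|\AAA f(z,s)\|_E\dd z\dd s\le C_0\|f\|_\infty .
\]
Letting $A\to\infty$ proves \eqref{Eq-besov}. By Lemma~\ref{Lem-riesz}, $\Lambda=0$.

\textbf{Step 5: sublinear growth.} Fix $A>0$ and let $t>2A$. Take $z$ such that $W(z,\cdot)$ is integrable with integral zero, which now holds for almost every $z$. Put
\[
 \omega_A(z)=\int_{|r|>A}\|W(z,r)\|_E\dd r .
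\]
We split the integral in $s$ in \eqref{Eq-Sft} into three parts.

The values of $s$ for which $[s,s+t]$ contains $[-A,A]$ have measure at most $t$. For these, the inner integral has norm at most $\omega_A(z)$, because $\Lambda(z)=0$. The values for which $[s,s+t]$ misses $[-A,A]$ contribute at most $t\omega_A(z)$, by Fubini's theorem. The remaining values have measure at most $4A$. Therefore
\[
 \|Sf_t\|_{L^1}\le2t\int_N\omega_A(z)\dd z+4A\|W\|_{L^1(G;E)} .
\]
Dividing by $t$, and letting first $t\to\infty$ and then $A\to\infty$, we obtain $\|Sf_t\|_{L^1}=o(t)$.

Finally, if a left-invariant sublinear operator $S$ satisfied \eqref{Eq-char} on $\DD$, it would be uniformly bounded on atoms. Since $\|f_t\|_{L^1}\le2$, we would get $\|f_t\|_{H^1}=o(t)$, contrary to Step 1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-main}]
(i) Give $Y=\{f\in L^1:Sf\in L^1\}$ the norm $\|f\|_{L^1}+\|Sf\|_{L^1}$. A Cauchy sequence $(f^{(k)})$ in $Y$ has a limit $f$ in $L^1$, and
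\[
 \|S(f-f^{(k)})\|_{L^1}\le\liminf_{l\to\infty}\|S(f^{(l)}-f^{(k)})\|_{L^1}.
\]
So $Y$ is complete. Suppose that $Y=H^1$. Both spaces embed continuously in $L^1$, so their norms are equivalent by the closed graph theorem. Then $S$ is uniformly bounded on atoms, $\DD\subseteq Y$ by \eqref{Eq-local}, and \eqref{Eq-char} holds on $\DD$. This contradicts Theorem~\ref{Thm-main}.

(ii) Apply Theorem~\ref{Thm-main} to $Sf=|f|+\sum_j|T_jf|$. A decomposition as in the statement, together with \eqref{Eq-t}, would give
\[
 t=\langle f_t,b_0\rangle+\sum_{j=1}^k\langle T_jf_t,b_j\rangle\le\max_j\|b_j\|_\infty\,\|Sf_t\|_{L^1}=o(t).\qedhere
\]
\end{proof}

\section{Unboundedness of the vertical Riesz transform on \texorpdfstring{$H^1$}{H1}}\label{Sec-ver}

We now prove Theorem~\ref{Thm-ver}. In this section $h\in\II$ is large, and all constants are independent of $h$.

\begin{proof}[Proof of Theorem~\ref{Thm-ver}]
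\textbf{Step 1: the atoms.} Choose nonnegative functions $\chi\in C_c^\infty(N)$ and $\psi\in C_c^\infty(\R)$ of integral one, supported in $B$ and in $(1,\beta)$ respectively. Put
\[
 v_h(z,u)=h^{-1}\chi(z)\psi(-u/h).
\]
Then $v_h\ge0$, $\int v_h\dd\rho=1$, and $v_h$ is supported in $R_h$. On this set,
\begin{equation}\label{Eq-supp}
 0\le\sigma_1\le1,\qquad h\le\tau\le\beta h+1 .
\end{equation}
By \eqref{Eq-fields}, $\|\LL v_h\|_\infty\lesssim h^{-3}+h^{-1}\ee^{-2h}\lesssim h^{-3}$. Also $\int\LL v_h\dd\rho=0$. Hence, by (A2), there is a constant $c_0>0$ such that
\[
 a_h=c_0h^2\LL v_h
\]
is an atom. We have $\RR_0a_h=c_0h^2X_0w_h$, where
\begin{equation}\label{Eq-w}
 w_h=\LL^{1/2}v_h=\frac1{2\sqrt\pi}\int_0^\infty(v_h-P_tv_h)\,t^{-3/2}\dd t .
\end{equation}
The integral converges in $L^1$ as well as in $L^2$, since $\|v_h-P_tv_h\|_{L^1}\le\min\{2,t\|\LL v_h\|_{L^1}\}$. If $\RR_0a_h\notin H^1$ there is nothing to prove, so we may assume that $\RR_0a_h\in H^1$. In particular, $X_0w_h\in L^1$.

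\textbf{Step 2: the test function.} Let $\zeta:\R\to[0,1]$ be smooth, supported in $[1,h]$, nondecreasing on $[1,2]$ and equal to $1$ on $[2,h/2]$. Define
\[
 \Psi(r)=\int_0^r\zeta(s)\frac{\mathrm{d}s}s,\qquad b_h=\Psi(\tau).
\]
Then $\Psi$ is constant on $[h,\infty)$, with $\log(h/4)\le\Psi(h)\le\log h$, and $0\le\Psi'(r)\le2/(1+r)$. Thus $b_h$ is bounded and is a $2$-Lipschitz function of $\log(1+\tau)$. By \eqref{Eq-lip} and Lemma~\ref{Lem-bmo},
\begin{equation}\label{Eq-bh}
 \|b_h\|_{\BMO}\lesssim1 .
\end{equation}
Since $\Psi'$ vanishes on $[0,1]$, Lemma~\ref{Lem-tau} gives
\begin{equation}\label{Eq-sign}
 -X_0b_h=(1-\ee^{-2M\tau})\Psi'(\tau)\ge\tfrac12\Psi'(\tau)\ge0 .
\end{equation}
By \eqref{Eq-supp}, this function vanishes on the support of $v_h$.

The functions $w_h$ and $X_0w_h$ are integrable, while $b_h$ and $X_0b_h$ are bounded. We may therefore integrate by parts on almost every vertical line. Using \eqref{Eq-w}, we get
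\[
 -\langle X_0w_h,b_h\rangle=\langle w_h,X_0b_h\rangle=\frac1{2\sqrt\pi}\int_0^\infty\langle P_tv_h,-X_0b_h\rangle\,t^{-3/2}\dd t .
\]
The integrand is nonnegative by \eqref{Eq-sign}. Consequently, for every $T>0$,
\begin{equation}\label{Eq-reduce}
 |\langle\RR_0a_h,b_h\rangle|\gtrsim h^2T^{-3/2}\,I(T),\qquad I(T)=\int_0^T\langle P_tv_h,\Psi'(\tau)\rangle\dd t .
\end{equation}

\textbf{Step 3: a lower bound by convexity.} We estimate $I(T)$ by a smooth version of Tanaka's argument for Brownian local time. The convex function $\Phi(r)=\int_0^r\Psi$ satisfies
\begin{equation}\label{Eq-Phi}
 \Psi(h)(r-h)_+\le\Phi(r)\le\Psi(h)\,r,\qquad r\ge0 .
\end{equation}
By Lemma~\ref{Lem-tau},
\[
 -\LL(\Phi(\tau))=\Psi'(\tau)|\nabla\tau|^2-\Psi(\tau)\LL\tau\le C\Psi'(\tau)+C\ee^{-\tau}\Psi(\tau).
\]
For $r\le1$ we have $\Psi(r)=0$. For $1\le r\le h/2$, the monotonicity of $\zeta$ gives $\Psi(r)\le\zeta(r)\log r=\Psi'(r)\,r\log r$, so that $\ee^{-r}\Psi(r)\lesssim\Psi'(r)$. For $r\ge h/2$ we have $\ee^{-r}\Psi(r)\le\ee^{-h/2}\log h$. Hence
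\begin{equation}\label{Eq-LPhi}
 -\LL(\Phi(\tau))\le C\Psi'(\tau)+C\ee^{-h/2}\log h .
\end{equation}

Since $\Phi(\tau)$ is unbounded, we apply \eqref{Eq-dynkin} to $F_A=\Theta_A(\Phi(\tau))$, where $\Theta_A(r)=A(1-\ee^{-r/A})$ and $A>0$. Both $F_A$ and $\LL F_A$ are bounded. As $0\le\Theta_A'\le1$ and $\Theta_A''\le0$, the function $-\LL F_A$ is also at most the right-hand side of \eqref{Eq-LPhi}. Letting $A\to\infty$, we obtain by monotone convergence
\begin{equation}\label{Eq-tanaka}
 \langle P_Tv_h,\Phi(\tau)\rangle-\langle v_h,\Phi(\tau)\rangle\le C\,I(T)+CT\ee^{-h/2}\log h .
\end{equation}

By \eqref{Eq-supp} and \eqref{Eq-Phi}, $\langle v_h,\Phi(\tau)\rangle\le\Psi(h)(\beta h+1)$. On the other hand, $\tau\ge-u$ everywhere, and $-u\ge h$ on the support of $v_h$. So \eqref{Eq-Phi} and \eqref{Eq-gauss} give
\[
 \langle P_Tv_h,\Phi(\tau)\rangle\ge\Psi(h)\langle P_Tv_h,(-u-h)_+\rangle\ge\Psi(h)\,\EE(\sqrt{2T}\,Z)_+=\Psi(h)\sqrt{T/\pi}.
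\]
Choose $T=\pi(\beta+2)^2h^2$. Then the left-hand side of \eqref{Eq-tanaka} is at least $h\log(h/4)$, while the last term tends to $0$ as $h\to\infty$. Thus $I(T)\gtrsim h\log h$ for large $h$.

Combining this with \eqref{Eq-pair}, \eqref{Eq-bh} and \eqref{Eq-reduce}, we conclude that
\[
 \|\RR_0a_h\|_{H^1}\gtrsim|\langle\RR_0a_h,b_h\rangle|\gtrsim h^2\cdot h^{-3}\cdot h\log h=\log h .\qedhere
\]
\end{proof}

\begin{remark}
The same atoms show that the heat semigroup is not uniformly bounded on $H^1$. More precisely,
\[
 \sup_{0<t\le h^2}\|P_ta_h\|_{H^1}\gtrsim h
\]
for large $h\in\II$. To see this, let $b=\min\{\sigma_1,h\}$, so that $\|b\|_{\BMO}\lesssim1$ by \eqref{Eq-lip} and Lemma~\ref{Lem-bmo}. We have $\langle v_h,b\rangle\le1$ by \eqref{Eq-supp}. Since $b\ge h\mathbf 1_{\{u\ge h\}}$, formula \eqref{Eq-gauss} gives $\langle P_{h^2}v_h,b\rangle\ge h\,\mathbb P(\sqrt2Z\ge\beta+1)$. Hence
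\[
 -\frac1{h^2}\int_0^{h^2}\langle P_ta_h,b\rangle\dd t=c_0\langle P_{h^2}v_h-v_h,b\rangle\gtrsim h,
\]
and the claim follows from \eqref{Eq-pair}.
\end{remark}

\end{document}
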